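# Viscosity convexity on Carnot groups by a weighted maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof that upper semicontinuous v-convex functions on a Carnot group are h-convex. No lower bound is assumed. The proof applies the definition of v-convexity once, to an explicit test function, and uses neither regularization nor a penalization parameter.*

## §1. Introduction

On a Carnot group, convexity can be defined by an inequality along horizontal segments (h-convexity), or by nonnegativity of the horizontal hessian in the viscosity sense (v-convexity). These notions go back to Danielli-Garofalo-Nhieu [DGN] and Lu-Manfredi-Stroffolini [LMS]. For upper semicontinuous functions, the first easily implies the second. The converse is harder, because a horizontal segment is a thin set, while the viscosity condition gives information only at points where the function can be touched from above.

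Balogh-Rickly [BR] proved the converse on Heisenberg groups. Wang [W] proved it on all Carnot groups, using sup-convolution, Alexandrov's theorem, mollification and the smooth case. His preprint assumes a local lower bound, which the published version drops. Other proofs are due to Magnani [M] and to Juutinen-Lu-Manfredi-Stroffolini [JLMS], the latter using potential-theoretic approximation. Bardi-Dragoni [BD] extended the result to general families of vector fields. The purpose of this note is to simplify the proof.

We first fix notation (see [FS]). A Carnot group $\mathbf G$ is a connected, simply connected Lie group whose Lie algebra splits as $\mathfrak g=V_1\oplus\cdots\oplus V_r$, with $[V_1,V_j]=V_{j+1}$ for $j<r$ and $[V_1,V_r]=0$. Fix an inner product on $\mathfrak g$ making the layers orthogonal, and an orthonormal basis $X_1,\dots,X_m$ of $V_1$. We use two standard facts:

- The map $\exp:\mathfrak g\to\mathbf G$ is a diffeomorphism. Its inverse is denoted by $\log$.
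- By the Baker-Campbell-Hausdorff formula,

$$\log(xy)-\log x-\log y\in V_2\oplus\cdots\oplus V_r,\qquad \forall x,y\in\mathbf G. \tag{1.1}$$

Elements of $\mathfrak g$ act as left-invariant vector fields. The horizontal hessian is $\nabla_h^2\phi=\big(\tfrac12(X_iX_j+X_jX_i)\phi\big)_{1\le i,j\le m}$. For $X=\sum_i\xi_iX_i$ and $\phi\in C^2$,

$$\xi^T\nabla_h^2\phi(x)\,\xi=X^2\phi(x)=\frac{d^2}{ds^2}\Big|_{s=0}\phi(x\exp(sX)). \tag{1.2}$$

Throughout, $\Omega\subset\mathbf G$ is a domain, possibly $\mathbf G$ itself.

**Definition 1.1.** A function $u:\Omega\to\mathbb R$ is *h-convex* if, for every horizontal segment $\{p\exp(tX):0\le t\le1\}\subset\Omega$ with $X\in V_1$,

$$u(p\exp(tX))\le(1-t)\,u(p)+t\,u(p\exp X),\qquad 0\le t\le1. \tag{1.3}$$

A subsegment of a horizontal segment is again horizontal, so this says that $u$ is convex on each such segment.

**Definition 1.2.** An upper semicontinuous function $u:\Omega\to\mathbb R$ is *v-convex* if $X^2\phi(x)\ge0$ for all $X\in V_1$ whenever $\phi$ touches $u$ from above at $x\in\Omega$. Touching means that $\phi(x)=u(x)$, and that $\phi$ is $C^2$ and $\phi\ge u$ on an open neighborhood $U$ of $x$.

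As usual, requiring $U=\Omega$ gives the same notion. Indeed, $u$ is locally bounded above, so it has a smooth majorant $\psi$ on $\Omega$. One may then replace $\phi$ by $\eta\phi+(1-\eta)\psi$, where $\eta\in C_0^\infty(U)$, $0\le\eta\le1$, and $\eta=1$ near $x$.

Our main result is the theorem of [W], without the lower bound.

**Theorem A.** *Let $\mathbf G$ be a Carnot group and $\Omega\subset\mathbf G$ a domain. Every upper semicontinuous v-convex function $u:\Omega\to\mathbb R$ is h-convex.*

**Remark 1.3.** The closest earlier argument known to us is the Euclidean one of Harvey-Lawson [HL1, Proposition 2.6]. They localize a failure of convexity on a line by a perturbation lemma, and surround the resulting segment by a thin cylinder. They then subtract $\lambda|y|^2$, where $y$ is the transversal variable and $\lambda$ is large enough to control the side of the cylinder. A second use of the perturbation lemma produces a test function. Their restriction theorem [HL2, Theorem 4.2] treats variable coefficients by following a sequence of penalized maxima to a limit.

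We keep the cylinder of [HL1]. We also straighten the vector field, a standard step which we recall from [BD]. We have not made a line-by-line comparison with the proofs in [BR], [M] and [BD].

The idea is to *multiply* by a weight instead of subtracting a penalty. Our weight vanishes on the side of the cylinder, so no estimate of $u$ is needed there. Its reciprocal is strictly concave along the flow, so the maximum itself supplies a strict test function. This removes the localization, the perturbation, the large parameter and the sequence of maxima. Both devices are classical in other settings: maximizing against a cutoff comes from Bernstein-type interior estimates, and dividing by a positive supersolution comes from the generalized maximum principle [PW].

The approximation result of [W] also follows. Here $\Gamma^2$ is the space of continuous functions with continuous horizontal derivatives up to order two.

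**Corollary B.** *For $u\in C(\Omega)$, the following are equivalent:*

*(a) $u$ is v-convex.*

*(b) On each subdomain $\tilde\Omega\subset\subset\Omega$, $u$ is a uniform limit of v-convex functions in $\Gamma^2(\tilde\Omega)$.*

*(c) On each subdomain $\tilde\Omega\subset\subset\Omega$, $u$ is a uniform limit of h-convex functions in $\Gamma^2(\tilde\Omega)$.*

In §2 we write down coordinates around a horizontal line. The proofs of Theorem A and Corollary B are in §3.

## §2. The construction of cylindrical coordinates on $\mathbf G$

Fix $p\in\mathbf G$ and $X\in V_1\setminus\{0\}$, and let $X^\perp$ be the orthogonal complement of $X$ in $\mathfrak g$.

**Proposition 2.1.** *The formula*

$$x=p\exp(w)\exp(tX),\qquad (w,t)\in X^\perp\times\mathbb R, \tag{2.1}$$

*defines smooth global coordinates $(w,t)$ on $\mathbf G$, in which $X=\partial/\partial t$.*

**Proof.** Put $\tau(x)=\langle\log x,X\rangle/|X|^2$. By (1.1), $\tau(xy)=\tau(x)+\tau(y)$. Hence (2.1) has exactly one solution with $w\in X^\perp$, namely

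$$t=\tau(p^{-1}x),\qquad w=\log\big(p^{-1}x\exp(-tX)\big),$$

and this solution is smooth in $x$. Multiplying (2.1) on the right by $\exp(sX)$ replaces $(w,t)$ by $(w,t+s)$, so $X=\partial/\partial t$. ∎

## §3. Proof of Theorem A and Corollary B

**Proof of Theorem A.** Let $\{p\exp(tX):0\le t\le1\}\subset\Omega$ be a horizontal segment with $X\ne0$. In the coordinates (2.1) it is $\{w=0,\ 0\le t\le1\}$. Take any $a>u(p)$ and $b>u(p\exp X)$, and put $\ell(t)=(1-t)a+tb$. To obtain (1.3), it suffices to show that $u\le\ell$ on the segment.

The sets $\Omega$, $\{u<a\}$ and $\{u<b\}$ are open. So for some $\epsilon>0$ the compact cylinder

$$C=\{|w|\le\epsilon,\ 0\le t\le1\}$$

lies in $\Omega$, and $u<\ell$ on its two ends $t=0$ and $t=1$. On $C$, consider

$$F=\frac{\epsilon^2-|w|^2}{2-t^2}\,(u-\ell)^+. \tag{3.1}$$

As a product of nonnegative upper semicontinuous functions, $F$ is upper semicontinuous, so it attains a maximum $M\ge0$. Moreover $F=0$ on $\partial C$: the first factor vanishes on the side, and the second vanishes on the ends.

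Suppose $M>0$. Then $M$ is attained at an interior point $x_0$ of $C$, and $u>\ell$ at $x_0$. The inequality $F\le M$ gives

$$u\le\phi:=\ell(t)+M\,\frac{2-t^2}{\epsilon^2-|w|^2}\qquad\text{in the interior of }C,$$

with equality at $x_0$. Thus $\phi$ touches $u$ from above at $x_0$. But

$$X^2\phi=\frac{\partial^2\phi}{\partial t^2}=-\frac{2M}{\epsilon^2-|w|^2}<0,$$

which contradicts v-convexity. Hence $M=0$, and setting $w=0$ in (3.1) gives $u\le\ell$ on the segment. ∎

**Remark 3.1.** The proof uses the viscosity inequality only for the field $X$ that generates the segment. Since only $(u-\ell)^+$ enters (3.1), it also applies when $u$ takes the value $-\infty$.

**Proof of Corollary B.** Let $v$ be continuous and h-convex, and let $\phi$ touch $v$ from above at $x$. For $X\in V_1$ and small $s$,

$$\phi(x\exp(sX))+\phi(x\exp(-sX))-2\phi(x)\ge v(x\exp(sX))+v(x\exp(-sX))-2v(x)\ge0.$$

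By (1.2), $X^2\phi(x)\ge0$. Together with Theorem A, this shows that the two notions of convexity agree for continuous functions. In particular, (b) and (c) are equivalent.

Each horizontal segment in $\Omega$ lies in some subdomain $\tilde\Omega\subset\subset\Omega$, and (1.3) is preserved under limits. So (c) implies (a).

Finally, assume (a), so that $u$ is h-convex. Choose nonnegative $\eta_k\in C_0^\infty(\mathbf G)$ with integral one for Haar measure, which is bi-invariant, and with supports shrinking to the identity. For $x\in\tilde\Omega$ and large $k$, set

$$u_k(x)=\int_{\mathbf G}\eta_k(y)\,u(yx)\,dy=\int_\Omega\eta_k(zx^{-1})\,u(z)\,dz.$$

The second expression shows that $u_k$ is smooth. The first shows that $u_k$ is h-convex, because left translations preserve horizontal segments. Since $u$ is uniformly continuous on compact sets, $u_k\to u$ uniformly on $\tilde\Omega$. This proves (c). ∎

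## REFERENCES

[BD] M. Bardi, F. Dragoni, *Convexity and semiconvexity along vector fields*. Calc. Var. Partial Differential Equations 42 (2011), 405–427.

[BR] Z. Balogh, M. Rickly, *Regularity of convex functions on Heisenberg groups*. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 847–868.

[DGN] D. Danielli, N. Garofalo, D. M. Nhieu, *Notions of convexity in Carnot groups*. Comm. Anal. Geom. 11 (2003), 263–341.

[FS] G. Folland, E. Stein, Hardy spaces on homogeneous groups. Mathematical Notes 28, Princeton University Press, 1982.

[HL1] F. R. Harvey, H. B. Lawson, *Dirichlet duality and the nonlinear Dirichlet problem*. Comm. Pure Appl. Math. 62 (2009), 396–443; arXiv:0710.3991.

[HL2] F. R. Harvey, H. B. Lawson, *The restriction theorem for fully nonlinear subequations*. Ann. Inst. Fourier 64 (2014), 217–265; arXiv:1101.4850.

[JLMS] P. Juutinen, G. Lu, J. Manfredi, B. Stroffolini, *Convex functions on Carnot groups*. Rev. Mat. Iberoam. 23 (2007), 191–200.

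[LMS] G. Lu, J. Manfredi, B. Stroffolini, *Convex functions on the Heisenberg group*. Calc. Var. Partial Differential Equations 19 (2004), 1–22.

[M] V. Magnani, *Lipschitz continuity, Aleksandrov theorem and characterizations for H-convex functions*. Math. Ann. 334 (2006), 199–233.

[PW] M. Protter, H. Weinberger, Maximum principles in differential equations. Prentice-Hall, 1967.

[W] C. Y. Wang, *Viscosity convex functions on Carnot groups*. Proc. Amer. Math. Soc. 133 (2005), 1247–1253; preprint version arXiv:math/0309079.
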